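\documentclass[12pt, a4paper]{amsart}

\usepackage[hmargin=30mm, vmargin=25mm, includefoot, twoside]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}

\theoremstyle{definition}
\newtheorem{introdefn}[introthm]{Definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\cH{\mathcal{H}}
\def\HH{\mathscr{H}}
\def\F{\mathcal{F}}
\def\B{\mathfrak{B}}
\def\K{\mathfrak{K}}
\def\Id{\mathrm{Id}}
\def\Tr{\mathrm{Tr}}
\def\dt{\,\mathrm{d}t}
\def\Csq{C^*_{sq}}

\begin{document}

\title[Strongly quasi-local algebras are Roe algebras]{A short proof that strongly quasi-local algebras are Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


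\begin{abstract}
In this paper, we give a short proof of the theorem of Bao, Chen and Zhang that the Roe algebra and the strongly quasi-local algebra of a coarsely embeddable space of bounded geometry have the same $K$-theory. We prove it in the stronger form recently obtained by Fu, Li and Zhang: the two algebras are equal, and no embedding is needed. The argument consists of the singular value decomposition of a finite rank operator, one explicit cut-off function and the Hahn--Banach extension theorem.
\end{abstract}

\maketitle

\parskip 4pt

\section{Introduction}

The Roe algebra $C^*(X)$ of a metric space $X$ is generated by the locally compact operators which move supports by a bounded amount. It originates in Roe's index theory for open manifolds \cite{Roe88,Roe96}, where the index of an elliptic operator is a class in $K_*(C^*(X))$. As $C^*(X)$ is defined by taking a norm closure, one would like a test for membership which does not ask for the approximating operators in advance.

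Roe's candidate for such a test was quasi-locality. By a result of \v{S}pakula and Tikuisis \cite[Theorem 2.8]{ST19}, an operator is quasi-local exactly when it almost commutes with all scalar functions of norm at most one and sufficiently small Lipschitz constant. For spaces of bounded geometry, this test detects the Roe algebra in the presence of Property A \cite{SZ20}. Ozawa \cite{Oza23} showed that it can fail, and Fu, Li and Zhang \cite[Theorem A]{FLZ26} showed that it fails whenever Property A does.

Bao, Chen and Zhang \cite{BCZ23} proposed a more demanding test, in which the functions take values in the unit ball $\K(\HH)_1$ of the compact operators on a fixed separable infinite-dimensional Hilbert space $\HH$. To state it, let $\cH_X=\bigoplus_{x\in X}\cH_x$ be the Hilbert space on which $C^*(X)$ acts. A map $g:X\to\K(\HH)_1$ defines a contraction
\[
\Lambda(g):=\bigoplus_{x\in X}\Id_{\cH_x}\otimes g(x)\in\B(\cH_X\otimes\HH),
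\]
and $g$ is said to have \emph{$(\delta,R)$-variation} if $d(x,y)<R$ implies $\|g(x)-g(y)\|<\delta$.

\begin{introdefn}[{\cite[Definition 3.4]{BCZ23}}]\label{defn:sq}
An operator $T\in\B(\cH_X)$ is \emph{strongly quasi-local} if to each $\varepsilon>0$ there correspond $\delta,R>0$ with
\[
\big\|[T\otimes\Id_\HH,\Lambda(g)]\big\|<\varepsilon
\]
whenever $g:X\to\K(\HH)_1$ has $(\delta,R)$-variation. The locally compact operators with this property form the \emph{strongly quasi-local algebra} $\Csq(X)$.
\end{introdefn}

The main theorem of \cite{BCZ23} says that the inclusion $C^*(X)\hookrightarrow\Csq(X)$ is an isomorphism on $K$-theory when $X$ has bounded geometry and coarsely embeds into Hilbert space. Its proof adapts Yu's work on the coarse Baum--Connes conjecture \cite{Yu00}, and passes through Mayer--Vietoris sequences, twisted algebras and index maps for Bott--Dirac operators. Fu, Li and Zhang \cite[Theorem D]{FLZ26} recently discovered that the inclusion is in fact onto. Our purpose is to give a short proof of their statement, and hence of the theorem of \cite{BCZ23}:

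\begin{introthm}[\cite{BCZ23,FLZ26}]\label{thm:main}
For every discrete metric space $X$ of bounded geometry we have $C^*(X)=\Csq(X)$. In particular, the map $K_*(C^*(X))\to K_*(\Csq(X))$ induced by the inclusion is an isomorphism, whether or not $X$ coarsely embeds into Hilbert space.
\end{introthm}

Let us describe the proof. Suppose that $A$ has finite rank and that its matrix entries vanish within distance $r$ of the diagonal. The singular value decomposition of $A$ gives vectors $\xi,\eta\in\cH_X\otimes\HH$ with $\Tr(TA)=\langle(T\otimes\Id_\HH)\xi,\eta\rangle$ and $\|\xi\|\,\|\eta\|=\|A\|_1$. A matrix version of the cut-off function $\max\{0,1-d(x,Z)/r\}$ of a subset $Z\subseteq X$ then gives a positive $\frac1r$-Lipschitz map $g$ with $\Lambda(g)\xi=\xi$ and $\Lambda(g)\eta=0$. Therefore
\[
\Tr(TA)=\big\langle[T\otimes\Id_\HH,\Lambda(g)]\xi,\eta\big\rangle .
\]
If $T$ is strongly quasi-local and $r$ is large, the functional $A\mapsto\Tr(TA)$ thus has small norm. A Hahn--Banach extension of it is an operator $D$ of small norm, and $T-D$ has propagation at most $r$.

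The closest earlier argument is that of \cite{FLZ26}, which has priority both for the equality and for the use of duality in proving it. As outlined in \cite[Section 1.3]{FLZ26}, it combines weak-$*$ separation with a Lipschitz transport lemma. Two choices keep the present argument short. First, we extend a functional from finite rank operators instead of separating $T$ from a convex set. No weak-$*$ closedness has to be checked, and $g$ takes values in a single matrix algebra without any truncation or limiting procedure. Second, the singular value decomposition turns the condition on $A$ into an orthogonality relation. Nothing then has to be transported: a cut-off function is enough, and its Lipschitz bound is a one-line consequence of the triangle inequality. This comparison is with the outline just cited. We have not compared our cut-off function with the proof of the transport lemma, and the two may overlap.

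The ingredients also have a history in operator theory. Estimating the distance to a space of operators through its trace class annihilator is standard in the work on hyperreflexivity which grew out of Arveson's distance formula \cite{Arv75,KL86}. Weaver \cite[Lemma 2.8]{Wea12} uses amplification to detect membership of an operator bimodule by projections. Operator valued distance functions built from the neighbourhoods of a projection appear in Kuperberg and Weaver's theory of quantum metrics \cite{KW12}, and our cut-off function is an elementary instance of that idea. No result from these papers, or from \cite{BCZ23,FLZ26}, is assumed below.

The paper has three further sections. Section \ref{sec:pre} fixes notation and treats the easy inclusion. In Section \ref{sec:approx} we construct the cut-off function and the finite propagation approximation. In Section \ref{sec:proof} we make the approximation locally compact and deduce Theorem \ref{thm:main}.

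\section{Preliminaries}\label{sec:pre}

\subsection{Roe algebras and strongly quasi-local algebras}

Throughout, $(X,d)$ is a discrete metric space of \emph{bounded geometry}, which means that
\[
N_r:=\sup_{x\in X}\big|\{y\in X:d(x,y)\le r\}\big|
\]
is finite for every $r\geq 0$. In particular, $X$ is countable. We fix an \emph{$X$-module}, that is, a separable Hilbert space with an orthogonal decomposition $\cH_X=\bigoplus_{x\in X}\cH_x$. In \cite{BCZ23} each $\cH_x$ is infinite-dimensional, but the dimensions play no role here. Write $\chi_x$ for the projection onto $\cH_x$, and $T_{x,y}:=\chi_xT\chi_y$ for the matrix entries of $T\in\B(\cH_X)$.

\begin{defn}
An operator $T\in\B(\cH_X)$ has \emph{propagation at most $r$} if $T_{x,y}=0$ whenever $d(x,y)>r$, and \emph{finite propagation} if this holds for some $r$. It is \emph{locally compact} if $\chi_xT$ and $T\chi_x$ are compact for each $x\in X$. The \emph{Roe algebra} $C^*(X)$ consists of all norm limits of locally compact operators of finite propagation.
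\end{defn}

The following is the easy inclusion \cite[Proposition 3.6]{BCZ23}. We include the proof.

\begin{lem}\label{lem:easy}
Every norm limit of finite propagation operators is strongly quasi-local. In particular, $C^*(X)\subseteq\Csq(X)$.
\end{lem}

\begin{proof}
Let $T$ have propagation at most $r$ and let $g:X\to\K(\HH)_1$ have $(\delta,r+1)$-variation. The $(x,y)$-entry of $[T\otimes\Id_\HH,\Lambda(g)]$ is $T_{x,y}\otimes(g(y)-g(x))$. Hence for unit vectors $\xi=(\xi_x)$ and $\eta=(\eta_x)$ in $\bigoplus_x\cH_x\otimes\HH$, the Cauchy--Schwarz inequality gives
\[
\big|\big\langle[T\otimes\Id_\HH,\Lambda(g)]\xi,\eta\big\rangle\big|
\le\delta\|T\|\sum_{d(x,y)\le r}\|\xi_y\|\,\|\eta_x\|\le\delta\|T\|N_r .
\]
As $\delta$ is arbitrary, $T$ is strongly quasi-local. Strong quasi-locality passes to norm limits because $\|\Lambda(g)\|\le1$, and local compactness passes to norm limits as well.
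\end{proof}

\subsection{Trace class operators}

Inner products are linear in the first variable, and $\|\cdot\|_1$ denotes the trace norm. We use two textbook facts about a Hilbert space $\cH$ (see \cite[Chapters III and VI]{RS80}).

\begin{enumerate}
\item[(F1)] Every finite rank operator $A$ on $\cH$ can be written as
\[
A=\sum_{i=1}^n\langle\,\cdot\,,\eta_i\rangle\xi_i
\quad\text{with}\quad
\sum_{i=1}^n\|\xi_i\|^2=\sum_{i=1}^n\|\eta_i\|^2=\|A\|_1,
\]
and then $\Tr(TA)=\sum_i\langle T\xi_i,\eta_i\rangle$ for all $T\in\B(\cH)$.
\item[(F2)] Let $\F$ be a linear space of trace class operators on $\cH$, and let $\varphi:\F\to\CC$ be linear with $|\varphi(A)|\le\varepsilon\|A\|_1$ for all $A\in\F$. Then there is $D\in\B(\cH)$ with $\|D\|\le\varepsilon$ and $\varphi(A)=\Tr(DA)$ for all $A\in\F$.
\end{enumerate}

The first is the singular value decomposition. The second is the Hahn--Banach extension theorem, together with the fact that $\B(\cH)$ is the dual of the trace class.

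\section{Approximation by finite propagation operators}\label{sec:approx}

This section is devoted to the following estimate.

\begin{prop}\label{prop:approx}
Let $T\in\B(\cH_X)$ and $r,\varepsilon>0$. Suppose that $\|[T\otimes\Id_\HH,\Lambda(g)]\|\le\varepsilon$ for every $\frac1r$-Lipschitz map $g:X\to\K(\HH)_1$. Then there is $S\in\B(\cH_X)$ of propagation at most $r$ with $\|T-S\|\le\varepsilon$.
\end{prop}

We begin with the cut-off function.

\begin{lem}\label{lem:cutoff}
Let $r>0$, and let $U_x,V_x$ $(x\in X)$ be subsets of one finite-dimensional subspace of $\HH$ such that $U_x\perp V_y$ whenever $d(x,y)\le r$. Then there is a $\frac1r$-Lipschitz map $g:X\to\K(\HH)_1$ such that each $g(x)$ is positive, fixes every vector in $U_x$ and vanishes on $V_x$.
\end{lem}

\begin{proof}
For $t\ge0$, let $P_t(x)$ be the orthogonal projection onto the span of all the $U_z$ with $d(x,z)\le t$. These projections increase with $t$ and have bounded rank, so $t\mapsto P_t(x)$ is a step function. Put
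\[
g(x):=\frac1r\int_0^rP_t(x)\dt ,
\]
which is a positive contraction of finite rank. For $0\le t\le r$, the range of $P_t(x)$ contains $U_x$ and is orthogonal to $V_x$. Hence $g(x)$ fixes the vectors in $U_x$ and vanishes on $V_x$.

Let $s=d(x,y)$. The triangle inequality gives $P_t(x)\le P_{t+s}(y)$, so
\[
g(x)\le\frac1r\int_s^{r+s}P_t(y)\dt\le\frac1r\int_0^{r+s}P_t(y)\dt\le g(y)+\frac sr\,\Id_\HH .
\]
The same holds with $x$ and $y$ exchanged. Since $g(x)-g(y)$ is self-adjoint, we get $\|g(x)-g(y)\|\le s/r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
Let $\F$ be the linear space of finite rank operators $A$ on $\cH_X$ with $A_{x,y}=0$ whenever $d(x,y)\le r$.

\emph{Claim.} For every $A\in\F$ we have $|\Tr(TA)|\le\varepsilon\|A\|_1$.

Write $A=\sum_{i=1}^n\langle\,\cdot\,,\eta_i\rangle\xi_i$ as in (F1), choose orthonormal vectors $e_1,\dots,e_n\in\HH$, and set
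\[
\xi:=\sum_{i=1}^n\xi_i\otimes e_i,\qquad \eta:=\sum_{i=1}^n\eta_i\otimes e_i .
\]
Then $\|\xi\|\,\|\eta\|=\|A\|_1$ and $\Tr(TA)=\langle(T\otimes\Id_\HH)\xi,\eta\rangle$. Choose an orthonormal basis $\Omega_x$ of each $\cH_x$. Expanding the first tensor factor in the basis $\Omega=\bigsqcup_x\Omega_x$ of $\cH_X$, we have
\[
\xi=\sum_{u\in\Omega}u\otimes a_u,\qquad \eta=\sum_{u\in\Omega}u\otimes b_u,
\]
where $a_u:=\sum_i\langle\xi_i,u\rangle e_i$ and $b_u:=\sum_i\langle\eta_i,u\rangle e_i$. If $u\in\Omega_x$, $v\in\Omega_y$ and $d(x,y)\le r$, then
\[
\langle a_u,b_v\rangle=\sum_{i=1}^n\langle\xi_i,u\rangle\langle v,\eta_i\rangle=\langle Av,u\rangle=0 .
\]
So Lemma \ref{lem:cutoff} applies to the subsets $U_x:=\{a_u:u\in\Omega_x\}$ and $V_x:=\{b_u:u\in\Omega_x\}$ of the span of $e_1,\dots,e_n$. The resulting map $g$ satisfies $\Lambda(g)\xi=\xi$ and $\Lambda(g)^*\eta=\Lambda(g)\eta=0$. Hence
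\[
|\Tr(TA)|=\big|\langle(T\otimes\Id_\HH)\xi,\eta\rangle\big|
=\big|\big\langle[T\otimes\Id_\HH,\Lambda(g)]\xi,\eta\big\rangle\big|\le\varepsilon\|A\|_1 ,
\]
which proves the Claim.

By (F2), there is $D\in\B(\cH_X)$ with $\|D\|\le\varepsilon$ such that $S:=T-D$ satisfies $\Tr(SA)=0$ for all $A\in\F$. If $d(x,y)>r$, $u\in\cH_x$ and $v\in\cH_y$, then $A=\langle\,\cdot\,,u\rangle v$ lies in $\F$, and so $\langle Sv,u\rangle=\Tr(SA)=0$. Thus $S$ has propagation at most $r$.
\end{proof}

\begin{rem}
The proof shows where operator valued functions are needed. If $A$ has rank one, then $g$ is a rank one projection multiplied by the scalar function $\max\{0,1-d(x,Z)/r\}$, where $Z=\{z\in X:\chi_z\xi_1\neq0\}$. Scalar functions therefore give the Claim for operators of rank one, and this amounts to quasi-locality. Functions with values in $n\times n$ matrices give it for operators of rank $n$, with the same constant.
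\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to make the approximating operator locally compact.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:easy}, we need only show that every $T\in\Csq(X)$ lies in $C^*(X)$. Given $\varepsilon>0$, take $\delta,R$ as in Definition \ref{defn:sq} and put $r:=R/\delta$. Every $\frac1r$-Lipschitz map has $(\delta,R)$-variation, so Proposition \ref{prop:approx} provides $S$ of propagation at most $r$ with $\|T-S\|\le\varepsilon$.

As $X$ is countable, we can choose $\varepsilon_x>0$ with $\sum_{x\in X}\varepsilon_x\le\varepsilon$. Since $T\chi_x$ is compact, there is a finite rank projection $q_x\le\chi_x$ with $\|T(\chi_x-q_x)\|\le\varepsilon_x$. The projection $Q:=\bigoplus_xq_x$ then satisfies $\|T-TQ\|\le\varepsilon$, and hence
\[
\|T-SQ\|\le\|T-TQ\|+\|(T-S)Q\|\le2\varepsilon .
\]
The entries $(SQ)_{x,y}=S_{x,y}q_y$ have finite rank and vanish when $d(x,y)>r$. Each row and each column of $SQ$ thus has at most $N_r$ non-zero entries, all of finite rank. So $SQ$ is locally compact and has finite propagation. Since $\varepsilon$ was arbitrary, $T\in C^*(X)$.

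The inclusion of $C^*(X)$ into $\Csq(X)$ is therefore the identity map, and in particular it induces an isomorphism in $K$-theory.
\end{proof}

\begin{rem}
Only Lipschitz maps were used to approximate $T$. Hence Theorem \ref{thm:main} also holds if strong quasi-locality is defined by Lipschitz maps, as in the introduction of \cite{BCZ23}, and $X$ need not be uniformly discrete for this. Moreover, Lemma \ref{lem:easy} and Proposition \ref{prop:approx} show that an operator, locally compact or not, is strongly quasi-local if and only if it is a norm limit of finite propagation operators. This is the remaining assertion of \cite[Theorem D]{FLZ26}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Arv75}
William Arveson, \emph{Interpolation problems in nest algebras}, J. Funct. Anal. \textbf{20} (1975), 208--233.

\bibitem{BCZ23}
Hengda Bao, Xiaoman Chen, and Jiawen Zhang, \emph{Strongly quasi-local algebras and their $K$-theories}, J. Noncommut. Geom. \textbf{17} (2023), 241--285, arXiv:2108.00642.

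\bibitem{FLZ26}
Benyin Fu, Kang Li, and Jiawen Zhang, \emph{Quasi-locality and weak containment for Roe algebras}, arXiv:2611.21255 (2026).

\bibitem{KL86}
Jon Kraus and David R. Larson, \emph{Reflexivity and distance formulae}, Proc. London Math. Soc. (3) \textbf{53} (1986), 340--356.

\bibitem{KW12}
Greg Kuperberg and Nik Weaver, \emph{A von Neumann algebra approach to quantum metrics}, Mem. Amer. Math. Soc. \textbf{215} (2012), no.~1010, arXiv:1005.0353.

\bibitem{Oza23}
Narutaka Ozawa, \emph{Embeddings of matrix algebras into uniform Roe algebras and quasi-local algebras}, arXiv:2310.03677 (2023).

\bibitem{RS80}
Michael Reed and Barry Simon, \emph{Methods of modern mathematical physics. I: Functional analysis}, second ed., Academic Press, New York, 1980.

\bibitem{Roe88}
John Roe, \emph{An index theorem on open manifolds. I, II}, J. Differential Geom. \textbf{27} (1988), 87--113, 115--136.

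\bibitem{Roe96}
John Roe, \emph{Index theory, coarse geometry, and topology of manifolds}, CBMS Regional Conference Series in Mathematics, vol.~90, American Mathematical Society, Providence, RI, 1996.

\bibitem{ST19}
J\'an \v{S}pakula and Aaron Tikuisis, \emph{Relative commutant pictures of Roe algebras}, Comm. Math. Phys. \textbf{365} (2019), 1019--1048.

\bibitem{SZ20}
J\'an \v{S}pakula and Jiawen Zhang, \emph{Quasi-locality and property A}, J. Funct. Anal. \textbf{278} (2020), no.~1, 108299.

\bibitem{Wea12}
Nik Weaver, \emph{Quantum relations}, Mem. Amer. Math. Soc. \textbf{215} (2012), no.~1010, arXiv:1005.0354.

\bibitem{Yu00}
Guoliang Yu, \emph{The coarse Baum--Connes conjecture for spaces which admit a uniform embedding into Hilbert space}, Invent. Math. \textbf{139} (2000), 201--240.

\end{thebibliography}

\end{document}
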